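# On the Harmonic Oscillator Regularization at Finite Frequency

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The cluster coefficients of a quantum gas are often found by placing a few particles in a harmonic potential and letting its frequency $\omega$ tend to zero. We show that this limit can be dispensed with. For finite range interactions in any dimension, and for anyons, the $\ell$-th trapped coefficient with the center of mass removed is an even analytic function of $\beta\hbar\omega$ for $|\beta\hbar\omega|<2\pi/\ell$. This radius is sharp. For ideal anyons, abelian or not, every bulk coefficient then equals an absolutely convergent sum over the levels of one fixed oscillator. The levels below $E\hbar\omega$ determine it with an error $e^{-2\pi E/\ell}$, up to a power of $E$.

---

A harmonic potential is a good container for a few-body calculation, because the spectrum is discrete and the center of mass separates. Its drawback is that bulk quantities appear only as $\omega\to0$, when ever more levels contribute to partition functions whose leading terms cancel. The method was introduced by Comtet *et al.* [1] for the second virial coefficient of anyons. McCabe and Ouvry [2] and Olaussen [3] gave the rule for higher orders, and Olaussen explained it by the spatial variation of the pressure. The underlying local density picture had been justified, in the limit of a slowly varying potential, by Marchioro and Presutti [4].

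The rule has since been applied to numerical spectra of three anyons by Law *et al.* [5] and Mashkevich *et al.* [6], and to cold atoms by Liu *et al.* [7]. Kristoffersen *et al.* [8] showed from connected path integrals that all anyon cluster coefficients are finite. Corrections in even powers of $\omega$ are expected, and the symmetry $\beta\omega\to-\beta\omega$ has been discussed for ideal gases [9] and in perturbation theory [10]. But the rule has remained a prescription for a limit, also in the recent account by Ouvry [11]. We know of no earlier proof that the corrections form a convergent series at every order, and of no general formula that avoids the limit. Both are given here.

To fix notation, let $Z_n$ be the $n$-particle partition function in $D$ dimensions, and define $U_\ell$ by $\log\sum_n z^nZ_n=\sum_\ell z^\ell U_\ell$. In a cubic box with hard walls, the cluster coefficient is $b_\ell=\lim_{V\to\infty}U_\ell/V$. In the harmonic potential we put

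$$
x=\beta\hbar\omega,\qquad Z_{\rm cm}=\left(2\sinh\tfrac x2\right)^{-D},\qquad F_\ell(x)=U_\ell/Z_{\rm cm}.
$$

With $\Lambda=(2\pi\beta\hbar^2/m)^{1/2}$, the main relation of [3] reads

$$
\lim_{x\to0}F_\ell(x)=\ell^{-D/2}\Lambda^D\,b_\ell. \tag{1}
$$

From now on $\hbar=m=\beta=1$, the order $\ell\ge2$ is fixed, and

$$
\tau=\frac{2\pi}{\ell},\qquad h(t)=\frac{\sin(t/2)}{\sin(\ell t/2)} .
$$

We specify the interaction by its weight in the Feynman–Kac formula,

$$
Z_n=\frac1{n!}\sum_{P\in S_n}\int d\mu_P(\gamma)\,W(\gamma)\,\exp\Big(-\frac{x^2}{2}\int_0^1\sum_i|\gamma_i(s)|^2\,ds\Big). \tag{2}
$$

Here $\mu_P$ is the unnormalized Wiener measure on $n$ strands with $\gamma_i(1)=\gamma_{Pi}(0)$, integrated over their starting points. Fix a range $R\ge0$. Call a configuration *split* in a Cartesian coordinate if its strands form two nonempty groups, and in that coordinate every strand of one group exceeds every strand of the other by more than $R$ at all times. Each group is then a union of cycles of $P$. We assume that

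- $W$ is bounded for each $n$, and invariant under relabelling;
- $W$ is unchanged when the same closed path is added to all strands;
- on a split configuration, $W$ is the product of the weights of the two groups.

This covers bosons and fermions with any pair potential that is bounded below and vanishes beyond $R$, hard cores included.

It also covers *ideal anyons*, for which $D=2$, $R=0$ and $W={\rm tr}\,\varrho(\text{braid of }\gamma)$. Here $\varrho$ is the braid group representation on $(\mathbb C^d)^{\otimes n}$ generated by a unitary solution of the Yang–Baxter equation. Abelian anyons have $d=1$ and $\varrho(\sigma_r)=e^{i\theta}$, where $\sigma_r$ is an elementary exchange. The Hamiltonian in (2) is the usual Friedrichs extension.

Ideal anyons are scale invariant. Hence $\tilde Z_n=Z_n/Z_{\rm cm}$ is a sum of terms $e^{-x\epsilon}$ over the levels $\epsilon\ge0$ of the relative motion, in units of $\hbar\omega$, and these do not depend on $\omega$. Since $Z_{\rm cm}=\sum_{k\ge1}ke^{-kx}$, multiplying out gives

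$$
F_\ell(x)=\sum_{k=1}^{\ell}\frac{(-1)^{k-1}}{k}\,Z_{\rm cm}^{\,k-1}\sum_{n_1+\dots+n_k=\ell}\tilde Z_{n_1}\cdots\tilde Z_{n_k}\;\equiv\;\sum_jc_j\,e^{-x\epsilon_j}, \tag{3}
$$

where all $n_i\ge1$. The terms with $\epsilon_j<E$ involve only levels below $E$, of at most $\ell$ particles.

The results are as follows.

**(i)** *For every interaction in the above class, $F_\ell$ extends to an even analytic function on the region ${\rm Re}\,x^2>-\tau^2$. It is bounded on ${\rm Re}\,x^2\ge-t^2$ for each $0\le t<\tau$, and $F_\ell(0)=\ell^{-D/2}\Lambda^Db_\ell$. Thus (1) is the first term of a series in $x^2$ which converges for $|x|<2\pi/\ell$, whatever the strength of the interaction.*

**(ii)** *For ideal anyons,*

$$
\lim_{t\uparrow\tau}\frac{F_\ell(it)}{h(t)^2}=\frac{\chi_\ell}{\ell},\qquad \chi_\ell={\rm Re\;tr}\,\varrho(\sigma_1\cdots\sigma_{\ell-1}). \tag{4}
$$

*The radius of convergence is therefore exactly $2\pi/\ell$ whenever $\chi_\ell\ne0$. In the abelian case $\chi_\ell=\cos(\ell-1)\theta$.*

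**(iii)** *For ideal anyons, let $\phi$ be any smooth function with compact support in $(0,\tau)$ and integral one. Then*

$$
\Lambda^2b_\ell=\ell\sum_jc_j\,w(\epsilon_j),\qquad w(\epsilon)=1-\frac2\pi\int\phi(r)\,{\rm Si}(r\epsilon)\,dr, \tag{5}
$$

*where ${\rm Si}$ is the sine integral and the sum converges absolutely. Moreover, for all $E\ge1$,*

$$
\Big|\Lambda^2b_\ell-\ell\sum_{\epsilon_j<E}c_j\,w_E(\epsilon_j)\Big|\le C\,E^{4\ell-3}\,e^{-2\pi E/\ell}, \tag{6}
$$

$$
w_E(\epsilon)=\frac{\tau}{\sinh\tau E}\int_\epsilon^EI_0\big(\tau\sqrt{E^2-y^2}\,\big)\,dy .
$$

*Here $I_0$ is the modified Bessel function, and $C$ depends only on $\ell$ and $d$. In particular the bound is uniform in $\theta$.*

**(iv)** *For every interaction in the class, let $x_1,\dots,x_N$ be distinct and positive, and let $0<t<\tau$. There are explicit numbers $\lambda_k$, independent of the interaction, such that*

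$$
\Big|\ell^{-D/2}\Lambda^Db_\ell-\sum_{k=1}^N\lambda_kF_\ell(x_k)\Big|\le\sup_{{\rm Re}\,x^2\ge-t^2}|F_\ell(x)|\;\prod_{k=1}^N\frac{x_k^2}{x_k^2+2t^2}. \tag{7}
$$

*Traps from any fixed interval of frequencies thus give $b_\ell$ with an error exponentially small in $N$.*

The derivation starts from the connected path integral [12, 8]. Taking the logarithm of the generating function shows that $U_\ell$ is given by (2), with $n=\ell$ and with $W$ replaced by

$$
u(\gamma)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}W(\gamma_B).
$$

The sum runs over partitions $\pi$ of the strands into unions of cycles. The function $u$ is bounded. It vanishes on split configurations, because $W$ then factorizes on every subset of the cycles, and the logarithm of a product has no mixed terms.

Write $\gamma_i=\bar\gamma+\xi_i$, where $\bar\gamma$ is the center of mass. Then $\mu_P$ is the product of a measure $\nu_P$ for $\xi$ and the loop measure of one particle of mass $\ell$. As $u$ depends on $\xi$ only, the integral over $\bar\gamma$ gives $Z_{\rm cm}$, and

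$$
F_\ell(x)=\frac1{\ell!}\sum_P\int d\nu_P\;u\;e^{-x^2Q},\qquad Q=\frac12\int_0^1\sum_i|\xi_i(s)|^2\,ds. \tag{8}
$$

The measure $\nu_P$ is a product over the $D$ coordinates, $Q$ is a sum over them, and $u\ne0$ requires that no coordinate be split. So analyticity and boundedness in (i) follow if we show that, *in one dimension*,

$$
\int_{\text{not split}}d\nu_P\;e^{t^2Q}<\infty\qquad\text{for }0\le t<\tau\text{ and all }P. \tag{9}
$$

Suppose first that $P$ is a single cycle, and write $\nu_{\rm cyc}$ for its measure. The strands join into one Brownian loop $Y$ of period $\ell$. Removing the center of mass deletes the Fourier modes whose index is a multiple of $\ell$, so that

$$
Y(s)=\sum_{n\ge1,\ \ell\nmid n}\big(p_n\cos n\tau s+q_n\sin n\tau s\big),\qquad Q=\frac\ell4\sum_n(p_n^2+q_n^2).
$$

The total mass of $\nu_{\rm cyc}$ is $1/\ell$. After normalization, $p_n$ and $q_n$ are independent centered Gaussians of variance $2/(\ell n^2\tau^2)$. The product formula for the sine gives

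$$
\int d\nu_{\rm cyc}\,e^{t^2Q}=\frac1\ell\prod_{n\ge1,\ \ell\nmid n}\Big(1-\frac{t^2}{n^2\tau^2}\Big)^{-1}=h(t). \tag{10}
$$

Now let $P$ have $k\ge2$ cycles, and denote the strands by $y_i$. Join two cycles by an edge if a strand of one comes within distance $R$ of a strand of the other at some common time. If the configuration is not split, this graph is connected. For otherwise, color the strands by component. Strands of different colors never cross, so the sequence of colors from left to right is constant in time. Between two neighbors of different colors there is then a gap which always exceeds $R$, and this is a split.

For $R=0$ it follows that two strands $i,j$ from different cycles meet. Interchange their continuations after the first meeting, as in the argument of Karlin and McGregor [13]. By the reflection principle for $y_i-y_j$, this maps $\nu_P$ on the event that $i$ and $j$ meet onto $\nu_{P\circ(ij)}$ on the same event. The permutation $P\circ(ij)$ has one cycle less. The *unlabelled* trajectory $s\mapsto\{y_1(s),\dots,y_\ell(s)\}$ is unchanged, and it determines both $Q$ and whether there is a split. Summing over the possible pairs and iterating, we obtain for every function $f\ge0$ of the unlabelled trajectory

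$$
\int_{\text{not split}}d\nu_P\;f\;\le\;\binom\ell2^{\ell-1}\int d\nu_{\rm cyc}\;f\qquad(R=0). \tag{11}
$$

With (10) this proves (9) for $R=0$. It also gives

$$
|F_\ell(x)|\le C\,h(t)^D\qquad\text{for }{\rm Re}\,x^2\ge-t^2,\quad R=0, \tag{12}
$$

where $C$ depends only on $\ell$, $D$ and the bounds on $W$.

For $R>0$, choose $k-1$ pairs of strands $e=(i,j)$ which connect the cycles into a tree. Let $T_R$ be the event that each of these pairs comes within distance $R$. Finitely many such events cover the domain in (9), so it suffices to treat one.

Up to a constant factor, $\nu_P$ is obtained by drawing the shapes of the cycles as independent Brownian loops, integrating over the offsets $\delta_e=y_i(0)-y_j(0)$ with Lebesgue measure, and subtracting the center of mass. Let $L_e$ be the difference between the maximum and the minimum of $y_i-y_j$. It depends on the shapes only. The event $T_R$ confines $\delta_e$ to an interval of length $L_e+2R$, and $T_0$ confines it to the concentric interval of length $L_e$.

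Contract the first interval affinely onto the second. Each offset moves by at most $R$, so the seminorm $\sqrt Q$ changes by at most $\ell^2R$. Therefore

$$
\int_{T_R}d\nu_P\,e^{t^2Q}\le\int_{T_0}d\nu_P\;J\,e^{t^2(\sqrt Q+\ell^2R)^2},\qquad J=\prod_e\Big(1+\frac{2R}{L_e}\Big).
$$

Choose $p>1$ and $t'<\tau$ with $pt^2<t'^2$, and let $1/p+1/q=1$. By Hölder's inequality the right hand side is at most

$$
{\rm const}\;\Big(\int_{T_0}d\nu_P\,e^{t'^2Q}\Big)^{1/p}\Big(\int_{T_0}d\nu_P\,J^q\Big)^{1/q}.
$$

The first integral is finite by the case $R=0$. The second is proportional to the average of $J^q\prod_eL_e$ over the shapes, which is finite because $L_e$ has moments of all positive and negative orders. For the negative orders, note that on $0\le s\le\frac12$ the increments of $y_i-y_j$ have a bounded density with respect to those of a Brownian motion. The probability that $L_e<\eta$ is thus $O(e^{-c/\eta^2})$. This completes the proof of (9).

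It remains to identify $F_\ell(0)$. In a box, the trap factor in (2) is replaced by the condition that all strands stay inside. The loop measure of $\bar\gamma$ has mass $\ell^{D/2}\Lambda^{-D}$ per unit volume of its starting point. For fixed $\xi$ and a fixed shape of $\bar\gamma$, the allowed starting points fill a fraction of the box which tends to one. Since $|u|$ is $\nu_P$-integrable by (9), dominated convergence gives $U_\ell/V\to\ell^{D/2}\Lambda^{-D}F_\ell(0)$. This proves (i).

The same estimates locate the first singularity. For one coordinate, consider the probability measure ${\bf P}_t=h(t)^{-1}e^{t^2Q}\nu_{\rm cyc}$. It gives $p_n$ and $q_n$ the variance $2/[\ell(n^2\tau^2-t^2)]$. As $t\uparrow\tau$ this diverges for $n=1$, while for $n\ge2$ it stays below $4/3$ times its value at $t=0$. Hence

$$
Y(s)=A\,\big[\cos(\tau s+\varphi)+o(1)\big], \tag{13}
$$

where $A>0$, the phase $\varphi$ is uniformly distributed, and the remainder tends to zero in probability, uniformly in $s$. The strands are $Y(s+k)$ for $k=0,\dots,\ell-1$. For anyons there are two independent copies of (13). Their amplitudes $A$ can be scaled away without changing the braid.

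If $P$ is one of the $(\ell-1)!$ single cycles, then $u=W$. For almost every pair of phases, the limiting motion is an invertible linear image of a regular $\ell$-gon turning through the angle $2\pi/\ell$. Its strands stay a positive distance apart, so the remainder does not change the braid. That braid is conjugate to $\sigma_1\cdots\sigma_{\ell-1}$ or to its inverse, with equal probability. Since $\varrho$ is unitary, the single cycles contribute $h(t)^2[\chi_\ell+o(1)]/\ell$ to $F_\ell(it)$.

For the other permutations, order the values $\cos(\tau(s+k)+\varphi)$ by size. They are the projections of $\ell$ equally spaced points on a circle. Each of the $\ell-1$ gaps between them closes exactly once per unit time. The odd-numbered gaps close at one instant, and the even-numbered gaps half a unit later. These instants are uniformly distributed, and independent for the two coordinates. So, with ${\bf P}_t\otimes{\bf P}_t$-probability tending to one, there are two disjoint closed time intervals inside $(0,1)$ such that

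- in the first coordinate, the odd gaps vanish only in the interior of one interval, and the even gaps only in the interior of the other;
- in the second coordinate, no gap vanishes in either interval.

This event depends only on the two unlabelled trajectories. Apply (11) in each coordinate. It shows that, for every $P$, the complement of the event contributes $o(h(t)^2)$ to (8).

On the event itself, the two strands next to gap $r$ keep their order in the second coordinate while that gap can close. The braid is therefore a product of factors $\sigma_r^{e_r}$ with $e_r\in\{0,\pm1\}$, one for each $r$. If no $e_r$ vanishes, the permutation is a single cycle. For any other $P$ some $e_r$ is zero. The configuration can then be deformed to a split one, and $u=0$. This proves (ii).

We turn to the sum over levels. The idea is that of the approximate functional equation for $L$-functions [14], with $F_\ell(x)=F_\ell(-x)$ as the functional equation. Since $|W|\le d^n$, we have $Z_n\le d^nZ_n^{\rm Bose}\le d^nZ_{\rm cm}^n$. Also $Z_{\rm cm}\le x^{-2}$. Inserting these bounds in (3) gives

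$$
\sum_j|c_j|\,e^{-a\epsilon_j}\le(2d)^\ell\,a^{2-2\ell}\qquad(a>0). \tag{14}
$$

Thus (3) converges for ${\rm Re}\,x>0$, and it agrees with the function in (i) where both are defined. Taking $a=1/E$ shows that $\sum_{\epsilon_j\le E}|c_j|=O(E^{2\ell-2})$.

For $r<\tau$, the mean value theorem and evenness give

$$
F_\ell(0)=\frac1\pi\int_{-\pi/2}^{\pi/2}F_\ell(re^{i\vartheta})\,d\vartheta=\lim_{a\downarrow0}\frac1\pi\int_{-\pi/2}^{\pi/2}F_\ell(a+re^{i\vartheta})\,d\vartheta ,
$$

uniformly for $r$ in the support of $\phi$. For $a>0$ we may insert (3) and use

$$
\frac1\pi\int_{-\pi/2}^{\pi/2}\exp(-\epsilon re^{i\vartheta})\,d\vartheta=1-\frac2\pi\,{\rm Si}(r\epsilon).
$$

Averaging over $r$ with $\phi$ yields $F_\ell(0)=\lim_{a\downarrow0}\sum_jc_je^{-a\epsilon_j}w(\epsilon_j)$. Now $w(\infty)=0$, and

$$
w'(\epsilon)=-\frac{2}{\pi\epsilon}\int\phi(r)\sin(r\epsilon)\,dr
$$

decreases faster than any power of $\epsilon$. So does $w$, and the limit may be taken inside the sum. Since $\Lambda^2b_\ell=\ell F_\ell(0)$, this is (5).

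For (6) we use the Kaiser–Bessel window [15], whose transform was studied by Logan [16]. With $\zeta=\sqrt{x^2+\tau^2}$, put

$$
G(x)=\frac{\tau}{2\sinh\tau E}\int_{-E}^{E}I_0\big(\tau\sqrt{E^2-y^2}\,\big)\,e^{xy}\,dy=\frac{\tau}{\sinh\tau E}\,\frac{\sinh E\zeta}{\zeta}.
$$

The second equality follows by averaging $e^{\tau r_1+xr_3}$ over the sphere $|{\bf r}|=E$, in cylindrical and in spherical coordinates. The function $G$ is even and entire, $G(0)=1$, and $G=O(1/|x|)$ on vertical lines.

For $a>0$ and $\epsilon\ge0$, Laplace inversion shows that $\frac1{\pi i}\int_{a-i\infty}^{a+i\infty}e^{-x\epsilon}G(x)\,dx/x$ equals $w_E(\epsilon)$ if $\epsilon<E$, and zero otherwise. By (14) we may sum under the integral:

$$
\sum_{\epsilon_j<E}c_j\,w_E(\epsilon_j)=\frac1{\pi i}\int_{a-i\infty}^{a+i\infty}F_\ell(x)\,G(x)\,\frac{dx}x. \tag{15}
$$

Take $a=E^{-2}$ and $y_0=\tau-a$. We may assume $a\le\tau/2$, since for bounded $E$ the estimate (6) follows from (12) and (14) by enlarging $C$. The rectangle with corners $\pm a\pm iy_0$ lies in the region of (i). By Cauchy's formula and evenness, $F_\ell(0)$ equals $\frac1{\pi i}\int F_\ell\,G\,dx/x$ along the right half of this rectangle. Its difference from (15) therefore consists of integrals over

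- the two half lines ${\rm Re}\,x=a$, $|{\rm Im}\,x|\ge y_0$;
- the two segments from $\pm iy_0$ to $a\pm iy_0$.

On all four paths $x=a'\pm iy$, with $0\le a'\le a$ and $y\ge y_0$. For $y\le2\tau$,

$$
({\rm Re}\,\zeta)^2\le\max({\rm Re}\,\zeta^2,0)+\tfrac12|{\rm Im}\,\zeta^2|\le4\tau a .
$$

For $y\ge2\tau$ we have $({\rm Im}\,\zeta)^2\ge-{\rm Re}\,\zeta^2\ge y^2/4$, and hence $|{\rm Re}\,\zeta|=a'y/|{\rm Im}\,\zeta|\le2a$. In both cases $E\,|{\rm Re}\,\zeta|$ is bounded. Since $|\sinh E\zeta|\le\min(E|\zeta|,1)\cosh(E\,{\rm Re}\,\zeta)$, it follows that

$$
|G|\le CE\,e^{-\tau E}\quad(y\le2\tau),\qquad |G|\le\frac{C}{y}\,e^{-\tau E}\quad(y\ge2\tau).
$$

On the half lines $|F_\ell|\le(2d)^\ell E^{4\ell-4}$ by (14), so they contribute $O(E^{4\ell-3}e^{-\tau E})$. On the segments $|F_\ell|\le Ch(y_0)^2=O(E^4)$ by (12). They have length $E^{-2}$ and contribute $O(E^3e^{-\tau E})$. This proves (6), and with it (iii).

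Without scale invariance, one spectrum no longer gives $F_\ell$ at all $x$, and we interpolate instead. Put $v=x^2$, $v_k=x_k^2$ and

$$
\Pi(v)=\prod_{k=1}^N\frac{v_k-v}{v_k+v+2t^2},\qquad \lambda_k=-\frac{2t^2\,\Pi(0)}{v_k\,(v_k+2t^2)\,\Pi'(v_k)} .
$$

In the half plane ${\rm Re}\,v\ge-t^2$, the function

$$
F_\ell(\sqrt v)\;\frac{\Pi(0)}{\Pi(v)}\;\frac{2t^2}{v\,(v+2t^2)}
$$

is meromorphic and $O(|v|^{-2})$. Its residues add up to $F_\ell(0)-\sum_k\lambda_kF_\ell(x_k)$. On the boundary $v=-t^2+iy$ one has $|\Pi|=1$, and the last factor has modulus $2t^2/(t^4+y^2)$, whose integral is $2\pi$. The sum of residues is thus at most $\Pi(0)\sup|F_\ell|$ in modulus, which is (iv).

The solvable cases agree with these statements. Ideal bosons and fermions have

$$
F_\ell(x)=\frac{(\pm1)^{\ell-1}}{\ell}\left(\frac{\sinh(x/2)}{\sinh(\ell x/2)}\right)^{D},
$$

with a pole at $x=2\pi i/\ell$. So the radius in (i) cannot be increased in any dimension. For two abelian anyons with $\theta=\pi\alpha$ and $0\le\alpha\le1$, the known spectrum [1] gives

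$$
F_2(x)=\frac{\cosh(1-\alpha)x}{2\sinh^2x}-\frac1{8\sinh^2(x/2)} .
$$

This is even and analytic for $|x|<\pi$. Its value at zero gives $\Lambda^2b_2=\frac12(1-\alpha)^2-\frac14$, the result of Arovas *et al.* [17]. As $t\uparrow\pi$ one finds $F_2(it)\sin^2t\to\frac12\cos\theta$, in accordance with (4).

The exponent in (6) is the best that analyticity and bounds of the type (12) and (14) can give. To see this, consider the standard Laplace transform

$$
e^{-E\sqrt{x^2+\tau^2}}=e^{-Ex}-\int_E^\infty\frac{E\tau\,J_1(\tau\sqrt{\epsilon^2-E^2})}{\sqrt{\epsilon^2-E^2}}\;e^{-x\epsilon}\,d\epsilon .
$$

It is even, analytic and bounded by one in the region of (i). Its spectral measure lies in $[E,\infty)$ and has total variation $O(E)$, so it also obeys a bound of the form (14). Adding it to $F_\ell$ changes no level below $E$, but shifts $F_\ell(0)$ by $e^{-2\pi E/\ell}$. A better rate would need further information about the high levels.

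Some limitations should be kept in mind. The results hold at each fixed order $\ell$. The radius $2\pi/\ell$ shrinks as $\ell$ grows, and nothing is asserted about the sum of the fugacity series, or about the condensed phases discussed in [3]. Potentials with power-law tails, and resonant zero-range interactions, are outside the class considered. For abelian anyons at the finitely many angles with $\cos(\ell-1)\theta=0$, we have shown only that the radius is at least $2\pi/\ell$. Finally, the coefficients $\lambda_k$ in (7) can be large and may amplify numerical errors. The weights $w_E$ in (6) do not have this defect, since they decrease monotonically from one to zero.

In conclusion, the usual limit (1) is the value at the origin of an even function, analytic up to $|\beta\hbar\omega|=2\pi/\ell$ independently of the interaction. For finite range forces this gives exponentially convergent extrapolation from traps that need not be weak. For ideal anyons one trap suffices. The sum (5) is exact, and (6) gives any cluster coefficient to accuracy $\eta$ from $O(\log^{2\ell-2}(1/\eta))$ few-body levels.
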